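\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\wet}{\overline{\{u>0\}}}

\begin{document}

\title[Optimal estimates for the Bernoulli problem with a defect]{Optimal far-field estimates for the Bernoulli one-phase problem with a defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire solutions of the one-phase Bernoulli problem which blow down to a half-plane solution, when the free boundary condition is perturbed in the unit ball. For every such defect and every $d\geq2$ we prove a far-field expansion which is uniform over all solutions and has the optimal dependence on the size of the defect. In the plane this answers two questions of Feldman and Kim. We also prove sharp upper and lower bounds for the capacity in terms of the shadow of the defect, and we find the asymptotics of the extremal capacity, with exact constants, for weak and for strong defects.
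\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{defect} is a continuous function $q:\R^d\to(-1,\infty)$ which vanishes outside $B_1$. This paper concerns nonnegative viscosity solutions in $\R^d$, $d\geq2$, of
\begin{equation}\label{e.defect}
\begin{cases}
\Delta u=0&\hbox{in }\{u>0\},\\
|\grad u|=1+q(x)&\hbox{on }\partial\{u>0\}.
\end{cases}
\end{equation}
For $d=2$ this models a contact line caught on one impurity of a surface. Feldman and Kim \cite{FK} showed that an asymptotically planar solution deviates from a plane, at leading order, by a multiple of the fundamental solution. The coefficient is called the \emph{capacity} of the solution. Its extreme values govern the pinning interval of a dilute array of defects \cite{FKdilute}. Our aim is to determine how large the capacity and the other terms of the expansion can be.

\begin{definition}
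A function $u$ is \emph{$\beta$-flat in direction $e\in S^{d-1}$ in $B_r$} if
\[(x\cdot e-\beta)_+\leq u(x)\leq(x\cdot e+\beta)_+\quad\hbox{in }B_r.\]
Let $\beta_u(r)$ be the least $\beta$ for which this holds with some $e$. We call $u$ \emph{proper} with direction $e$ if it is $o(r)$-flat in direction $e$ in $B_r$ as $r\to\infty$.
\end{definition}

\subsection{Main results}
Proper solutions will have direction $e_d$ unless we say otherwise. We write $x=(x',x_d)$, denote by $B_1'$ the unit ball of $\R^{d-1}$, and set
\[
\begin{array}{llll}
\Phi(x)=\log|x|,&\gamma_d=\pi,&\ell(r)=\log 2r&\hbox{if }d=2,\\[2pt]
\Phi(x)=-|x|^{2-d},&\gamma_d=\frac{d-2}{2}|\partial B_1|,&\ell(r)=1&\hbox{if }d\geq3.
\end{array}
\]
Thus $\gamma_d$ is the flux of $\grad\Phi$ through a half-sphere.

\begin{theorem}\label{t.expansion}
Let $d\geq2$, let $q$ be any defect, and put $\sigma=\max|q|$. For every proper solution $u$ of \eqref{e.defect} there are $s,k\in\R$ such that
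\begin{equation}\label{e.expansion}
|u(x)-(x_d+s+k\Phi(x))|\leq C\sigma\big(1+\sigma\ell(|x|)\big)|x|^{1-d}\quad\hbox{in }\wet\setminus B_1,
\end{equation}
\begin{equation}\label{e.k-linear}
C\min q\leq k\leq C\max q,
\end{equation}
and, unless $u=(x_d+s)_+$,
\begin{equation}\label{e.s-bound}
|s|\leq1+C\sigma\ell(1+\sigma).
\end{equation}
The constant $C$ depends only on $d$. In addition:
\begin{enumerate}
\item[(i)] If $\{u=0\}$ is connected, then $|k|\leq C$, and \eqref{e.expansion} and \eqref{e.s-bound} hold with $\min\{\sigma,1\}$ in place of $\sigma$.
\item[(ii)] There is $\ep_0(d)>0$ such that any solution of \eqref{e.defect} with $\liminf_{R\to\infty}\beta_u(R)/R<\ep_0$ is proper with some direction.
\end{enumerate}
\end{theorem}

The second result bounds the capacity with no unspecified constant. Only the shadow of the defect along the direction $e_d$ enters. By dilation, the support of $q$ may here be any compact set.

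\begin{theorem}\label{t.shadow}
The capacity $k$ of any proper solution of \eqref{e.defect} satisfies
\begin{equation}\label{e.shadow}
\int_{\R^{d-1}}\Big(\min_{x_d}(1+q)^2-1\Big)dx'\leq2\gamma_dk\leq\int_{\R^{d-1}}\Big(\max_{x_d}(1+q)^2-1\Big)dx'.
\end{equation}
Both bounds are attained for every smooth profile. That is, if $\bar q\in C_c^\infty(\R^{d-1})$ and $\bar q\geq0$ (resp.\ $-1<\bar q\leq0$), there are a compactly supported $q$ with $\max_{x_d}q=\bar q$ (resp.\ $\min_{x_d}q=\bar q$) and a proper solution giving equality on the right (resp.\ left).
\end{theorem}

In the plane, for instance, every defect and every proper solution obey
\begin{equation}\label{e.plane}
\frac{(1+\min q)^2-1}{\pi}\leq k\leq\frac{(1+\max q)^2-1}{\pi}.
\end{equation}

The third result shows that Theorem \ref{t.expansion} has the right dependence on $q$. For $\sigma>0$ let $K_d(\sigma)$ be the supremum of $k$ over all defects $q\leq\sigma$ supported in $\overline{B_1}$ and all their proper solutions. For $-1<\sigma<0$ let $K_d(\sigma)$ be the infimum of $k$ over the defects $q\geq\sigma$.

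\begin{theorem}\label{t.optimal}
As $\sigma\to0$ from either side,
\begin{equation}\label{e.K-small}
\gamma_dK_d(\sigma)=|B_1'|\big(\sigma+\tfrac12\sigma^2\big)+O(|\sigma|^3).
\end{equation}
As $\sigma\to+\infty$,
\begin{equation}\label{e.K-large}
\gamma_dK_d(\sigma)=|\partial B_1|\,\sigma+\begin{cases}O(\sigma/\log\sigma)&d=2,\\ O(1)&d\geq3.\end{cases}
\end{equation}
Moreover, for each large $\sigma$ there are a defect with $0\leq q\leq\sigma$ and a proper solution for which $|s|\geq c\sigma\ell(\sigma)$, and for which the left side of \eqref{e.expansion} is at least $c\sigma^2\ell(|x|)|x|^{1-d}$ at a point with $|x|\asymp\sigma\ell(\sigma)$. Here $c=c(d)>0$.
\end{theorem}

So the extremal capacity is proportional to the cross-section of the ball for a weak defect, and to its surface area for a strong one. In the second regime the large capacities come from solutions with a dry island, a component of $\{u=0\}$ inside the defect and far from the rest of the free boundary. We do not determine $K_d(\sigma)$ exactly at intermediate $\sigma$.

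\subsection{Comparison with previous literature}
The closest result is \cite[Theorem 1.3]{FK}. For $d\geq3$ it gives the expansion with a constant $C_0(d,\min q,\max q)$, which is shown to be linear in $\max|q|$ for small defects. For $d=2$ it gives $u=x_2+k\log|x|+O(1)$ with an error depending on $u$, a lower bound for $k$ depending on $\min q$, and \eqref{e.k-linear} for small defects. Two planar questions are left open there: whether subsolution barriers exist for large defects, and whether the error terms can be controlled uniformly. Lemma \ref{l.barriers} and Theorem \ref{t.expansion} answer both affirmatively. The finiteness of the planar advancing capacity $k_{\rm adv}$ is left open in \cite{FKdilute}, and it follows from \eqref{e.plane}. From \cite{FK} we take the plan of combining sliding barriers with a linearization in hodograph variables.

For $d\geq3$, Fern\'andez-Real, Florit-Simon and Serra \cite{FFS1} obtain an expansion, including the dipole term, for classical exterior solutions which are flat at all large scales; see also \cite{FFS2}. Their estimates start at the radius where flatness begins, and that radius is what we have to control. The compactness step in Proposition \ref{p.flatness} is a variant of their improvement of flatness in annuli.

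For a smooth free boundary, the identity behind \eqref{e.shadow} is the Rellich--Pohozaev identity for translations. It is a nonlinear form of the force balance of Joanny and de Gennes \cite{JdG}. A viscosity solution need not satisfy this identity, and its free boundary may overhang or be disconnected, so we apply it as an inequality to monotone envelopes. The variational structure of monotone viscosity solutions was exploited earlier in \cite{EFY}, and the use of sup-convolutions goes back to Caffarelli \cite{C}. Conformal parametrizations like the one in our barriers are classical for planar free boundaries; see \cite{HHP,T}.

\subsection{Outline of the paper}
Section \ref{s.prelim} collects standard facts. Section \ref{s.controlled} proves the expansion for solutions which can be compared with planes up to a logarithmic error. Section \ref{s.general} verifies this property with one family of barriers and treats dry islands. Section \ref{s.force} proves \eqref{e.shadow} and completes the proof of Theorem \ref{t.expansion}. Section \ref{s.optimal} constructs the extremal examples.

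\section{Setting and preliminary results}\label{s.prelim}

\subsection{Solution notions}
Write $F(u)=\partial\{u>0\}$. Let $Q>0$ and $f\geq0$ be continuous. A continuous $u\geq0$ solves
\begin{equation}\label{e.general}
\Delta u=f\ \hbox{ in }\{u>0\},\qquad|\grad u|=Q\ \hbox{ on }F(u)
\end{equation}
if the first equation holds classically and the second holds in the following sense. Let $y\in F(u)$, and let $\varphi$ be smooth with $\varphi(y)=0$ and $\grad\varphi(y)\neq0$. If $\varphi_+\leq u$ near $y$ then $|\grad\varphi(y)|\leq Q(y)$, and if $\varphi_+\geq u$ near $y$ then $|\grad\varphi(y)|\geq Q(y)$. For $f=0$ this is the notion used in \cite{FK}; see \cite[Section 2]{FKdilute}. Solutions are subharmonic.

We take $f=0$ unless a source is mentioned, and the \emph{homogeneous problem} is the case $f=0$, $Q=1$. We put $\Gamma=\Phi/(2\gamma_d)$, so that $\Delta\Gamma=\delta_0$, and we write $\Phi(r)$, $\Gamma(r)$ for the values on $\partial B_r$. Constants depend only on $d$ unless indicated.

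\subsection{Flat solutions and the hodograph transform}
We use the following form of the regularity theory \cite{C,DS,KN}; see also \cite[Section 2]{FK}.

\begin{theorem}\label{t.flat}
There is $\bar\ep(d)>0$ with the following property. Let $u$ solve the homogeneous problem in $B_r(z)$, and suppose that $(x_d+b-\ep r)_+\leq u\leq(x_d+b+\ep r)_+$ there, with $b\in\R$ and $\ep\leq\bar\ep$. Then in $B_{r/2}(z)$ the set $F(u)$ is contained in a smooth graph over $x'$ which separates the two phases, $u$ is smooth up to $F(u)$, and
\[|\grad u-e_d|+r|D^2u|\leq C\ep\quad\hbox{in }\wet\cap B_{r/2}(z).\]
\end{theorem}

Where $u$ is smooth and $|\grad u-e_d|\leq\frac12$, set $y=(x',u(x))$ and $v(y)=x_d-u(x)$. Then $\grad u-e_d=-\grad v/(1+\partial_dv)$ and $|D^2v|\leq C|D^2u|$. Problem \eqref{e.general} with $Q=1$ becomes
\begin{equation}\label{e.hodograph}
\begin{cases}
\Delta'v-\dfrac{2\grad'v\cdot\grad'\partial_dv}{1+\partial_dv}+\dfrac{1+|\grad'v|^2}{(1+\partial_dv)^2}\partial_d^2v=-(1+\partial_dv)f(y+ve_d)&y_d>0,\\[8pt]
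\partial_dv=\sqrt{1+|\grad'v|^2}-1&y_d=0.
\end{cases}
\end{equation}

\subsection{Slopes at the free boundary}
The next facts are well known, and (ii) is proved by the blow-up argument of \cite{AC}. We include the proofs because no nondegeneracy is available here.

\begin{lemma}\label{l.slopes}
Let $u$ solve \eqref{e.general} with $f=0$.
\begin{enumerate}
\item[(i)] Let $\delta=\operatorname{dist}(x,\{u=0\})>0$. If $u$ is a solution in $B_{2\delta}(x)$ and $Q\leq\Lambda$ there, then $u(x)\leq C\Lambda\delta$ and $|\grad u(x)|\leq C\Lambda$.
\item[(ii)] If $y\in F(u)$, then $\limsup|\grad u(x)|\leq Q(y)$ as $x\to y$ in $\{u>0\}$.
\item[(iii)] Let $y\in F(u)$ lie on the boundary of a ball contained in $\{u=0\}$, with outer normal $\nu$ at $y$. Then $u(y+z)=\alpha(z\cdot\nu)_++o(|z|)$ for some $\alpha\geq Q(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Harnack's inequality, $u$ lies above a radial harmonic function in $B_\delta(x)\setminus B_{\delta/2}(x)$ which vanishes on $\partial B_\delta(x)$ with slope $cu(x)/\delta$. This function touches $u$ at a point of $F(u)$, so $u(x)\leq C\Lambda\delta$. The gradient bound is then an interior estimate.

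(ii) Let $\alpha$ be the upper limit, attained along $x_j\to y$, and suppose $\alpha>Q(y)$. Put $\delta_j=\operatorname{dist}(x_j,\{u=0\})$. A subsequence of $u_j=u(x_j+\delta_j\,\cdot)/\delta_j$ converges to an $\alpha$-Lipschitz function $u_\infty\geq0$. The limit is harmonic in $B_1$ and where it is positive, and $|\grad u_\infty(0)|=\alpha$. By the strong maximum principle, $\grad u_\infty$ is constant on the component of $\{u_\infty>0\}$ containing $0$. So, after a rigid motion, $u_\infty=\alpha z_d$ on $\{z_d\geq0\}$.

For $Q(y)<\alpha'<\alpha$, the strictly subharmonic function $\varphi=\alpha'z_d+dz_d^2-|z'|^2$ touches $u_\infty$ strictly from below at $0$. Hence $u_j-\varphi$ has local minima tending to $0$. They cannot lie in $\{u_j>0\}$ or in the interior of $\{u_j=0\}$, and on $F(u_j)$ they violate the slope condition.

(iii) By \cite[Lemma 11.17]{CS}, at a point with an exterior ball there is $\alpha\geq0$ such that $u(y+z)\leq\alpha(z\cdot\nu)_++o(|z|)$, with equality in nontangential regions. By (i), equality holds without restriction. Take $\nu=e_d$, and suppose $\alpha<\alpha'<Q(y)$.

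On a small ball $\overline{B_\rho}$ the function $\varphi=\alpha'z_d-dz_d^2+|z'|^2$ is strictly superharmonic and has $0<|\grad\varphi|<Q(y)$. It exceeds $\alpha z_d$ where $z_d\geq0$, $z\neq0$. The positive set of $u_r=u(y+r\,\cdot)/r$ in $\overline{B_\rho}$ lies in $\{z_d\geq-Cr\}$. So for small $r$ the maximum of $u_r-\varphi$ over $\overline{\{u_r>0\}}\cap\overline{B_\rho}$ is attained in $B_\rho$. This contradicts either harmonicity or the slope condition.
\end{proof}

\section{Solutions controlled by planes}\label{s.controlled}

We first isolate the only information about the defect which the expansion requires.

\begin{definition}\label{d.controlled}
Let $8<R\leq\infty$. Suppose $0\leq u\in C(B_R)$ solves the homogeneous problem in $B_R\setminus\overline{B_1}$, and $0\in F(u)$. We say that $u$ is \emph{$\kappa$-controlled} in $B_R$ if, whenever $8\leq r<R$, $|e|=1$ and $|b|\leq r$,
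\begin{align}
u\geq(x\cdot e+b)_+\hbox{ near }\partial B_r\ &\Longrightarrow\ u\geq(x\cdot e+b-\kappa\log r)_+\hbox{ in }B_r,\label{e.lower}\\
u\leq(x\cdot e+b)_+\hbox{ near }\partial B_r\ &\Longrightarrow\ u\leq(x\cdot e+b+\kappa\log r)_+\hbox{ in }B_r.\label{e.upper}
\end{align}
\end{definition}

\begin{theorem}\label{t.controlled}
There is $\ep_0(d)>0$ with the following property. Let $u$ be $\kappa$-controlled in $\R^d$ with $\kappa\leq\kappa_0$, and let $\liminf_{R\to\infty}\beta_u(R)/R<\ep_0$. Then, after a rotation and with $C=C(d,\kappa_0)$:
\begin{enumerate}
\item[(i)] $u$ is $C\kappa\log r$-flat in direction $e_d$ in $B_r$ for all $r\geq2$.
\item[(ii)] There are $s,k$ with $|s|+|k|\leq C\kappa$ such that, in $\wet\setminus B_1$,
\[|u-(x_d+s+k\Phi)|\leq C\kappa\big(1+\kappa\ell(|x|)\big)|x|^{1-d}.\]
\item[(iii)] $u$ is classical outside $B_C$, and $\grad u=e_d+k\grad\Phi+o(|x|^{1-d})$ as $x\to\infty$ in $\wet$.
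\end{enumerate}
\end{theorem}

\subsection{Flatness across the defect}

\begin{proposition}\label{p.flatness}
There is $\ep_0(d)>0$ with the following property. Let $u$ be $\kappa$-controlled in $B_R$, $\kappa\leq\kappa_0$, and $\ep R$-flat in direction $e$ in $B_R$, $\ep\leq\ep_0$. Then for $2\leq r\leq R$, with $C=C(d,\kappa_0)$,
\[\beta_u(r)\leq C\big(\ep r(r/R)^{1/2}+\kappa\log r\big),\]
and $u$ is $C(\ep r+\kappa\log r)$-flat in direction $e$ in $B_r$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that there is $C_1(d)$ such that for each $\theta\in(0,\frac1{16}]$ there is $\ep_0\in(0,\theta/2)$ for which the following holds. If $u$ solves the homogeneous problem in $B_1\setminus\overline{B_{\ep_0}}$ and is $\ep$-flat in $B_1$ with $\ep\leq\ep_0$, then there are $|e'|=1$ and $|b|\leq\ep$ with
\begin{equation}\label{e.one-step}
(x\cdot e'+b-C_1\theta^2\ep)_+\leq u\leq(x\cdot e'+b+C_1\theta^2\ep)_+\quad\hbox{near }\partial B_\theta.
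\end{equation}

Suppose this fails for a sequence $u_j$ with $\ep_0\to0$, where $u_j$ is $\ep_j$-flat in direction $e_d$. Put $w_j=(u_j-x_d)/\ep_j$ on $\overline{\{u_j>0\}}$, so that $|w_j|\leq1$. By Theorem \ref{t.flat}, on compact subsets of $B_1\setminus\{0\}$ the $w_j$ are bounded in $C^2$ and $F(u_j)\to\{x_d=0\}$ in $C^1$. On $F(u_j)$ we have $2\partial_dw_j+\ep_j|\grad w_j|^2=0$. Thus a subsequential limit $w$, reflected evenly, is harmonic in $B_1\setminus\{0\}$ and bounded by $1$. It extends harmonically to $B_1$, with $\partial_dw(0)=0$ and $|w-w(0)-\grad w(0)\cdot x|\leq C|x|^2$.

Let $e'$ be the unit vector along $e_d+\ep_j\grad w(0)$, and let $b=\ep_jw(0)$. For large $j$ we get $|u_j-x\cdot e'-b|\leq C_1\theta^2\ep_j$ on $\overline{\{u_j>0\}}\cap(B_{2\theta}\setminus B_{\theta/2})$. Since the zero set lies below the graph $F(u_j)$, this gives \eqref{e.one-step}, a contradiction.

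{\bf Step 2.} Fix $\theta$ with $2C_1\theta^{1/2}\leq1$. Choose $R_0\geq\max\{1/\ep_0,8/\theta\}$ so that $4\kappa_0\log r\leq\ep_0\theta r$ for $r\geq R_0$. Suppose that $R_0\leq r\leq R$ and $\beta_u(r)\leq\ep_0r$. By Step 1, \eqref{e.lower} and \eqref{e.upper}, $u$ lies between $(x\cdot e'+b\pm h)_+$ in $B_{\theta r}$, where $h=C_1\theta^2\beta_u(r)+\kappa\log r$. Since $0\in F(u)$, we have $|b|\leq h$. Hence
\[\beta_u(\theta r)\leq\theta^{3/2}\beta_u(r)+2\kappa\log r\leq\ep_0\theta r.\]
We iterate along $r_j=\theta^jR$ until $r_j<R_0$ for the first time, and find
\[\beta_u(r_j)\leq\beta_j:=\ep r_j\theta^{j/2}+C\kappa\log r_j.\]
The first assertion follows because $\beta_u$ is nondecreasing.

Let $e^j$ be a direction of $\beta_j$-flatness in $B_{r_j}$, with $e^0=e$. Comparing two consecutive scales gives $r_{j+1}|e^{j+1}-e^j|\leq2(\beta_j+\beta_{j+1})$. Summing, $|e^j-e|\leq C\ep+C\kappa r_j^{-1}\log r_j$, which gives the second assertion.
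\end{proof}

\subsection{Linearization and expansion}

\begin{lemma}\label{l.linear}
Let $\rho\geq2$ and $\alpha>0$. Suppose $v\in C^2(\overline{\R^d_+}\setminus B_\rho)$ satisfies
\[|v|+|y||\grad v|\leq A|y|^{1/2},\quad|\Delta v|\leq B|y|^{-2-\alpha},\quad|\partial_dv|\leq B|y|^{-1-\alpha}\hbox{ on }\{y_d=0\}.\]
Then there are $s,k$ with $|s|+|k|\leq C(A+B)$ and
\[|v-s-k\Phi|\leq C(A+B)|y|^{1-d}+CB|y|^{-\alpha}\log|y|,\qquad C=C(d,\alpha,\rho).\]
\end{lemma}

\begin{proof}
Multiply $v$ by a radial cutoff which vanishes near $\overline{B_\rho}$ and equals $1$ outside $B_{2\rho}$, and reflect evenly. The resulting function $V$ has $\Delta V=\mu=\mu_0+\mu_1$. Here $\mu_0$ is a function supported in $\overline{B_{2\rho}}$ and bounded by $CA$. The measure $\mu_1$ has volume density at most $B|z|^{-2-\alpha}$ and surface density at most $2B|z|^{-1-\alpha}$ on $\{z_d=0\}$. In particular $|\mu_1|(B_{2t}\setminus B_t)\leq CBt^{d-2-\alpha}$. By Liouville's theorem, $V=s+\Gamma*\mu$.

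Let $r=|y|\geq4\rho$. If $\alpha>d-2$, put $k=\mu(\R^d)/(2\gamma_d)$ and write
\[V(y)-s-k\Phi(y)=\int\big(\Gamma(y-z)-\Gamma(y)\big)\,d\mu(z).\]
The region $|z|>r/2$ contributes at most $CBr^{-\alpha}$. The rest contributes at most
\[Cr^{1-d}\int_{|z|\leq r/2}|z|\,d|\mu|\leq Cr^{1-d}\Big(A+B\sum_{1\leq2^j\leq r}2^{j(d-1-\alpha)}\Big),\]
which has the required size. If $\alpha\leq d-2$, put $k=\mu_0(\R^d)/(2\gamma_d)$ and treat $\mu_0$ as above. The same splitting gives
\[|\Gamma*\mu_1|(y)\leq CBr^{-\alpha}+CBr^{2-d}\sum_{1\leq2^j\leq r}2^{j(d-2-\alpha)}\leq CBr^{-\alpha}\log r.\]
Evaluating at $|y|=4\rho$ bounds $s$, and the estimate for $|y|\leq4\rho$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.controlled}]
Apply Proposition \ref{p.flatness} along a sequence $R\to\infty$ with $\beta_u(R)\leq\ep_0R$. This gives $\beta_u(r)\leq C\kappa\log r$ for all $r\geq2$. Apply it again with $\ep=\beta_u(R)/R\to0$, along a sequence for which the optimal directions converge. This proves (i).

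Now use Theorem \ref{t.flat} in the balls $B_{|x|/2}(x)$. It shows that $u$ is classical outside a ball, and that its hodograph transform $v$ is defined in $\overline{\R^d_+}\setminus B_\rho$ for some $\rho=\rho(d,\kappa_0)$. Moreover $|v|\leq C\kappa\log|y|$, and
\begin{equation}\label{e.bootstrap}
|\grad v|+|y||D^2v|\leq C\kappa|y|^{-1-\alpha}
\end{equation}
with $\alpha=-\frac14$.

Suppose \eqref{e.bootstrap} holds for some $\alpha\in[-\frac14,d-2]$. By \eqref{e.hodograph}, $|\Delta v|\leq C|\grad v||D^2v|$, and $|\partial_dv|\leq C|\grad v|^2$ on $\{y_d=0\}$. So Lemma \ref{l.linear} applies to $-v$ with exponent $2\alpha+1$, $A=C\kappa$ and $B=C\kappa^2$:
\begin{equation}\label{e.v-expansion}
|v+s+k\Phi|\leq C\kappa|y|^{1-d}+C\kappa^2|y|^{-2\alpha-1}\log|y|,\qquad|s|+|k|\leq C\kappa.
\end{equation}
Hence $u-x_d$ oscillates by at most $C\kappa r^{-\alpha'}$ on $\wet\cap(B_{4r}\setminus B_{r/4})$ for large $r$, where $\alpha'=\min\{d-2,\alpha+\frac12\}$. Theorem \ref{t.flat} then gives \eqref{e.bootstrap} with $\alpha'$, after enlarging $\rho$. After finitely many steps, \eqref{e.bootstrap} and \eqref{e.v-expansion} hold with $\alpha=d-2$.

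For this $\alpha$ the right side of \eqref{e.v-expansion} is at most $C\kappa(1+\kappa\ell(|y|))|y|^{1-d}$. Also $|x-y|=|v|\leq C\kappa\ell(|y|)$, so $|k||\Phi(x)-\Phi(y)|\leq C\kappa^2\ell(|x|)|x|^{1-d}$. Since $u-x_d=-v$, this proves (ii) for $|x|\geq C$. For $1\leq|x|\leq C$ it follows from (i).

Finally, $E=v+s+k\Phi$ satisfies $E=O(|y|^{1-d}\log|y|)$ and $D^2E=O(|y|^{-d})$. Interpolation gives $\grad E=o(|y|^{1-d})$, and (iii) follows.
\end{proof}

\subsection{The capacity as a flux}
Define
\[X[u]=2\partial_du\,\grad u-(|\grad u|^2+1)e_d.\]
For smooth $u$, direct computation gives
\begin{equation}\label{e.X}
\operatorname{div}X[u]=2\partial_du\,\Delta u,\qquad X[u]\cdot\grad u=(|\grad u|^2-1)\partial_du.
\end{equation}
With $w=u-x_d$ we also have $X[u]=2(1+\partial_dw)\grad w-|\grad w|^2e_d$. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$ is radial, $0\leq\zeta\leq1$, and $\zeta=1$ on $B_1$. Theorem \ref{t.controlled}(iii) implies
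\begin{equation}\label{e.flux}
2\gamma_dk=-\lim_{R\to\infty}\int_{\{u>0\}}X[u]\cdot\grad\zeta_R.
\end{equation}
Suppose in addition that $u$ is a classical solution of \eqref{e.general} in $\R^d$ with $Q=1$. Then $X[u]$ is tangent to $F(u)$, and so
\begin{equation}\label{e.source-force}
\gamma_dk=\int_{\{u>0\}}f\,\partial_du.
\end{equation}

\section{General solutions with a defect}\label{s.general}

The barriers of Section \ref{s.barriers} yield the following statement. Part (ii) does not refer to any free boundary condition in $B_1$.

\begin{proposition}\label{p.control}
Let $8<R\leq\infty$. Let $0\leq u\in C(B_R)$ solve the homogeneous problem in $B_R\setminus\overline{B_1}$, with $0\in F(u)$.
\begin{enumerate}
\item[(i)] There is $\sigma_0(d)>0$ with the following property. Suppose $u$ solves \eqref{e.general} in $B_R$ with $Q=1+q$, where $f$ and $q$ vanish outside $B_1$, $0\leq f\leq\sigma$ and $|q|\leq\sigma\leq\sigma_0$. Then $u$ is $C\sigma$-controlled.
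\item[(ii)] If $u$ is subharmonic in $B_R$ and $u\leq\Lambda$ in $B_2$, then $u$ is $C(d,\Lambda)$-controlled.
\end{enumerate}
\end{proposition}

\subsection{Asymptotics of general solutions}\label{s.asymptotics}
Assuming Proposition \ref{p.control}, we prove Theorem \ref{t.expansion} with the weaker bound $|k|\leq C\sigma$ in place of \eqref{e.k-linear}. The bound \eqref{e.k-linear} is proved at the end of Section \ref{s.force}.

\begin{proof}
We assume only that $\liminf\beta_u(R)/R<\ep_0$. This lower limit is not increased by translations, by dilations $u\mapsto u(\rho\,\cdot)/\rho$, or by adding a bounded nonnegative function with compact support. In each case below, Theorem \ref{t.controlled} is applied to a function obtained from $u$ in this way. This proves part (ii), and we rotate so that the direction is $e_d$.

If $F(u)\cap\overline{B_1}=\emptyset$, then $u$ solves the homogeneous problem. Centered at a free boundary point it is $0$-controlled, so $u=(x_d+s)_+$. From now on suppose that $F(u)$ meets $\overline{B_1}$. Put $\lambda=\max_{\overline{B_2}}u$. By Lemma \ref{l.slopes}(i),
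\begin{equation}\label{e.lipschitz}
\lambda+\|\grad u\|_\infty\leq C(1+\max q).
\end{equation}

{\bf Step 1: a Harnack inequality.} For $|x|\geq2$ we have $|\grad u(x)|\leq C(1+u(x)/|x|)$. Indeed, this is Lemma \ref{l.slopes}(i) if $\operatorname{dist}(x,\{u=0\})<|x|/4$. Otherwise it is the gradient estimate for positive harmonic functions. Thus $|\grad\log(u+|x|)|\leq C/|x|$ a.e.\ outside $B_2$, and
\begin{equation}\label{e.harnack}
\max_{r\leq|x|\leq3r}(u+|x|)\leq C\min_{r\leq|x|\leq3r}(u+|x|)\quad\hbox{for }r\geq2.
\end{equation}
Let $\Lambda=\Lambda(d)$ be a large constant, fixed in Steps 3 and 4.

{\bf Step 2: the case $\lambda\leq\Lambda$.} Take $x^0\in F(u)\cap\overline{B_1}$ and put $U(x)=u(x^0+2x)/2$. By \eqref{e.harnack}, $U\leq C$ in $B_2$. We use Proposition \ref{p.control}(i) if $\sigma\leq\sigma_0$, and Proposition \ref{p.control}(ii) otherwise. In both cases $U$ is $\kappa$-controlled with $\kappa=C\min\{\sigma,1\}$.

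Apply Theorem \ref{t.controlled} and return to $u$. This gives $|k|+|s+x^0_d|\leq C\kappa$. Moving the pole from $x^0$ to $0$ costs $C|k||x|^{1-d}$ for $|x|\geq3$, and for $1\leq|x|\leq3$ we use Theorem \ref{t.controlled}(i). We obtain \eqref{e.expansion} and \eqref{e.s-bound} with $\min\{\sigma,1\}$ in place of $\sigma$.

{\bf Step 3: if $\lambda>\Lambda$ there is a dry island.} For large $\Lambda$, \eqref{e.lipschitz} forces $\sigma=\max q\geq1$ and $\lambda\leq C\sigma$. Since $u$ is subharmonic, \eqref{e.harnack} gives $u+|x|\geq c\lambda$ for all $|x|\geq2$. Let $x^0$ be a zero of $u$ of least modulus outside $B_2$, and put $L=|x^0|$. Then $L\geq c\lambda$ is large, and $u\leq CL$ in $B_L$ by \eqref{e.harnack}.

Let $\rho<2$ be the largest modulus of a zero of $u$ in $\overline{B_2}$. If $\rho>1$, then
\[u\geq(c\lambda-2)\frac{\Phi(x)-\Phi(\rho)}{\Phi(2)-\Phi(\rho)}\quad\hbox{in }B_2\setminus B_\rho.\]
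For large $\Lambda$ this violates the condition $|\grad u|=1$ at a zero on $\partial B_\rho$. Hence $u>0$ in $B_L\setminus\overline{B_1}$. In particular $\{u=0\}$ is disconnected, so Step 2 proves part (i).

Let $\mu$ be the restriction of the measure $\Delta u$ to $\overline{B_1}$, and let $m>0$ be its mass. The means of $u$ over $\partial B_L$ and $\partial B_2$ differ by $m(\Gamma(L)-\Gamma(2))$. Together with \eqref{e.lipschitz}, this gives
\begin{equation}\label{e.mass}
m\leq C\sigma,\qquad m\,\ell(L)\leq CL.
\end{equation}
Thus $\ep:=mL^{1-d}\leq CL^{2-d}/\ell(L)$ is as small as we wish when $\Lambda$ is large.

{\bf Step 4: at scale $L$ the island is a small source.} Let $\vartheta\leq CL^{-d}$ be a smooth radial probability density, positive in $B_{L/4}$ and zero elsewhere. By Newton's theorem, $P=\Gamma*\vartheta-\Gamma$ is positive in $B_{L/4}$, and $0\leq P\leq(\Gamma(L/4)-\Gamma)_+$. Put $\tilde u=u+P*\mu$. Then $\tilde u=u$ outside $B_{L/2}$. In $B_L$ it is smooth and positive, with $\Delta\tilde u=\vartheta*\mu\leq CmL^{-d}$.

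So $U(x)=\tilde u(x^0+2Lx)/(2L)$ satisfies the hypotheses of Proposition \ref{p.control}(i) with $q=0$ and a source bounded by $C\ep$. Theorem \ref{t.controlled} applies with $\kappa=C\ep$, and it gives
\begin{equation}\label{e.trapped}
(x_d-x^0_d-C\ep L)_+\leq\tilde u\leq(x_d-x^0_d+C\ep L)_+\quad\hbox{in }B_{4L}.
\end{equation}
It also gives $s,k$ with
\begin{equation}\label{e.sk}
|k|\leq Cm,\qquad|s+x^0_d+k\Phi(2L)|\leq C\ep L,
\end{equation}
such that $E:=u-(x_d+s+k\Phi)$ satisfies
\begin{equation}\label{e.far}
|E|\leq CmL\big(1+\ep\ell(|x|)\big)|x|^{1-d}\quad\hbox{in }\wet\setminus B_{3L}.
\end{equation}
Here we moved the pole from $x^0$ to $0$, at a cost of $C|k|L|x|^{1-d}$.

The free boundary of $U$ stays at distance at least $\frac14$ from the source. By Theorem \ref{t.flat} it is therefore smooth everywhere when $\ep$ is small. By \eqref{e.trapped} and interior estimates, $|\grad\tilde u-e_d|\leq C\ep$ in $B_{L/2}$. Now \eqref{e.source-force} gives a relation which we will need in Section \ref{s.optimal}:
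\begin{equation}\label{e.k-mass}
\gamma_dk=m\big(1+O(mL^{1-d})\big).
\end{equation}

{\bf Step 5: conclusion.} Since $\tilde u>0$ in $B_L$, \eqref{e.trapped} forces $-x^0_d\geq(1-C\ep)L$. Hence $\tilde u\geq L/2$ on $\partial B_2$. On that sphere we also have $\tilde u\leq\lambda+Cm\ell(L)$. Therefore
\begin{equation}\label{e.L}
L\leq C\sigma\ell(L),\quad\hbox{and so}\quad L\leq C\sigma\ell(\sigma).
\end{equation}
By \eqref{e.mass} and \eqref{e.sk}, $|k|\leq C\sigma$ and $|s|\leq CL\leq C\sigma\ell(\sigma)$. This proves \eqref{e.s-bound}, and it proves \eqref{e.expansion} for $1\leq|x|\leq2$. For $|x|\geq3L$, \eqref{e.expansion} follows from \eqref{e.far}, since $mL\leq C\sigma^2\ell(L)$ and $mL\ep\leq m^2$.

For $2\leq|x|\leq3L$ in $\wet$, write
\[E=[\tilde u-x_d+x^0_d]-P*\mu-[s+x^0_d+k\Phi(2L)]-k[\Phi(x)-\Phi(2L)].\]
Each term is bounded by $Cm|x|^{2-d}\ell(3L/|x|)$. Finally,
\[r\,\ell(3L/r)\leq C\frac{L}{\ell(L)}\,\ell(r)\leq C\sigma\ell(r)\quad\hbox{for }2\leq r\leq3L.\]
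For $d=2$ the first inequality follows from $\ell(3L/r)\leq C(L/r)^{1/2}$ and $r^{1/2}/\ell(r)\leq CL^{1/2}/\ell(L)$. This completes the proof of \eqref{e.expansion}.
\end{proof}

\subsection{Barriers}\label{s.barriers}
One family of functions of two variables serves for all dimensions and all sizes of the defect.

\begin{lemma}\label{l.barriers}
For each $a\in(-\infty,1)\setminus\{0\}$ there is a continuous $\phi_a\geq0$ on $\R^2$ with the following properties. Its positive set is the epigraph of a smooth even function vanishing at $0$. It extends from this set smoothly across $F(\phi_a)$, with nonzero gradient. Moreover:
\begin{enumerate}
\item[(a)] $a\Delta\phi_a>0$ in $\overline{\{\phi_a>0\}}$, and $a(|\grad\phi_a|-1)>0$ on $F(\phi_a)$.
\item[(b)] $|\grad\phi_a(0)|\to\infty$ as $a\uparrow1$, and $|\grad\phi_a(0)|\to0$ as $a\to-\infty$.
\item[(c)] $\phi_a=x_2+a\log(1+|x|)+O(1)$ in $\{\phi_a>0\}$, and for some $A=A(a)$
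\begin{equation}\label{e.log-trap}
(x_2-A\log(2+|x|))_+\leq\phi_a\leq(x_2+A\log(2+|x|))_+\quad\hbox{in }\R^2.
\end{equation}
\item[(d)] If $|a|\leq\frac12$, then $A\leq C|a|$. In that case $|\Delta\phi_a|\geq c|a|$ in $\{\phi_a>0\}\cap\{|x_1|\leq1,\ x_2\leq1\}$, and $\big||\grad\phi_a|-1\big|\geq c|a|$ on $F(\phi_a)\cap\{|x_1|\leq1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=\xi+i\eta$ with $\eta\geq0$, put
\[Z(w)=w-ia\log(1-iw),\qquad Z'(w)=1-\frac{a}{1-iw}.\]
Then $\operatorname{Re}Z'\geq\min\{1,1-a\}>0$ and $|Z'|\leq1+|a|$. So $Z$ is bi-Lipschitz on the closed half-plane, and it is univalent on a slightly larger one. It maps the real axis onto the graph
\[x_1=\xi-a\arctan\xi,\qquad x_2=-\tfrac a2\log(1+\xi^2),\]
and the upper half-plane onto the region above this graph. With $b=\frac14\max\{a,-1\}$, define
\[\phi_a(Z(w))=\eta\Big(1-\frac{b}{|1-iw|^2}\Big),\]
and extend $\phi_a$ by zero.

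Since $(1+\eta)|1-iw|^{-2}$ is harmonic, we find
\[\Delta\phi_a=4b\,|1-iw|^{-4}|Z'(w)|^{-2}.\]
On the real axis put $\tau=(1+\xi^2)^{-1}$. There $|Z'|^2=1-(2a-a^2)\tau$, so
\[|\grad\phi_a|^2-1=\frac{(1-b\tau)^2}{|Z'|^2}-1=\frac{\tau(2a-a^2-2b+b^2\tau)}{|Z'|^2}.\]
The last bracket is at least $a/2$ for $0<a<1$, and at most $3a/2$ for $a<0$. This proves (a). Part (b) follows from $|\grad\phi_a(0)|=(1-b)/(1-a)$.

Next, $\phi_a-x_2=a\log|1-iw|-b\eta|1-iw|^{-2}$. With the formula for the graph and the bi-Lipschitz bounds, this gives (c). For $|a|\leq\frac12$ the bi-Lipschitz constants are uniform, and the regions in (d) correspond to $|w|\leq C$. Thus (d) follows from the same formulas.
\end{proof}

By (a) and (b), for every $\sigma>0$ some dilation $\rho\phi_a(\cdot/\rho)$, with $a$ close to $1$ and $\rho$ large, is a subsolution for the slope $1+\sigma{\bf 1}_{\{|x_1|<1\}}$. By (c) it has a logarithmic tail. This is the planar barrier asked for in \cite{FK}.

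\begin{proof}[Proof of Proposition \ref{p.control}]
By rotation we take $e=e_d$. Let $\phi=\rho\phi_a(\cdot/\rho)$, which satisfies \eqref{e.log-trap} with some constant $A$, and put $\phi^t(x)=\phi(x_1,x_d+t)$.

{\bf Step 1: sliding.} Let $a>0$, and assume the hypothesis of \eqref{e.lower}. Let $t_*$ be the least $t$ for which $\phi^t\geq u$ somewhere in $\overline{\{\phi^t>0\}}\cap\overline{B_r}$. Since $u(0)=0$ we have $t_*\leq0$, and \eqref{e.log-trap} gives $|t_*|\leq C(A)r$. By continuity $\phi^{t_*}\leq u$ in $\overline{B_r}$, with equality at some $x^*\in\overline{\{\phi^{t_*}>0\}}$. If $x^*\in\partial B_r$, then
\[x^*_d+b\leq u(x^*)\leq x^*_d+t_*+A\log(2+r+|t_*|).\]
Hence $u\geq\phi^{t_*}\geq(x_d+b-CA\log r)_+$ in $B_r$, where $C$ depends only on an upper bound for $A$.

Now let $a<0$, and assume the hypothesis of \eqref{e.upper}. Let $t^*$ be the largest $t$ for which $\phi^t\leq u$ somewhere in $\wet\cap\overline{B_r}$. Since $0\in F(u)$ we have $t^*\geq0$. Also $u\leq\phi^t$ in $\overline{B_r}$ for $t\geq t^*$, and $u(x^*)=\phi^{t^*}(x^*)$ at some $x^*\in\wet$. If $x^*\in\partial B_r$, then $t^*\leq b+A\log(2+r+t^*)$. As $b\leq r$, we conclude that $u\leq(x_d+b+CA\log r)_+$ in $B_r$.

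In both cases, Lemma \ref{l.barriers}(a) excludes $x^*\in B_r\setminus\overline{B_1}$. It remains to exclude contact in $\overline{B_1}$.

{\bf Step 2: small defects.} For (i) we may assume $\sigma>0$. Take $\rho=1$ and $a=\pm C_2\sigma$, with $C_2$ large and $C_2\sigma_0\leq\frac12$. Then $A\leq C\sigma$. By Lemma \ref{l.barriers}(d), on the free boundary in $\{|x_1|\leq1\}$ the lower barrier has slope greater than $1+\sigma$ and the upper barrier has slope less than $1-\sigma$. This excludes contact on $F(u)$.

Consider contact in $\{u>0\}\cap\overline{B_1}$. The upper barrier is strictly superharmonic, while $f\geq0$. For the lower barrier we have $x^*_d+t_*\leq1$, so (d) gives $\Delta\phi^{t_*}(x^*)>\sigma\geq f(x^*)$. Both cases are impossible, and (i) follows.

{\bf Step 3: large defects, from below.} For (ii), let $\Psi=\Lambda'(\Phi-\Phi(\frac32))_+$, with $\Lambda'=\Lambda'(d,\Lambda)$ so large that $\Psi>\Lambda$ on $\partial B_2$. Let $\hat u=\min\{u,\Psi\}$ in $B_2$, and $\hat u=u$ elsewhere. Choose $a$ close to $1$, and then $\rho$ large, so that on $F(\phi)\cap\{|x_1|\leq2\}$ the slope of $\phi$ exceeds that of $\Psi$ on $\partial B_{3/2}$.

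Slide $\phi^t$ below $\hat u$ as in Step 1. At an interior contact point the barrier would touch from below either $\Psi$ in $B_2$, or $u$ outside $\overline{B_{3/2}}$. Both are impossible. Since $u\geq\hat u$, we obtain \eqref{e.lower}.

{\bf Step 4: large defects, from above.} Let $\delta=1/(4d)$. Choose $a$ very negative, and then $\rho$ large, so that $\phi\leq\delta$ in the disc of radius $10$ and $|x_2|<\frac12$ on $F(\phi)\cap\{|x_1|\leq10\}$. If $t^*\geq2$, then $\phi^{t^*}$ is positive and strictly superharmonic near $\overline{B_1}$. It cannot touch the subharmonic function $u$ there, and \eqref{e.upper} follows.

Suppose instead that $t^*<2$, so that $u\leq\phi^t$ in $B_8$ with $t=2$. Then $u\leq\delta$ in $B_8$, and $u=0$ near $\overline{B_2(-5e_d)}$. The function $\psi(x)=(1-|x|^{-d})/(2d)$ is strictly superharmonic away from the origin. It vanishes on $\partial B_1$ with slope $\frac12$, and it exceeds $\delta$ on $\partial B_2$.

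Consider the set of $y\in\partial B_5$ for which $u<\psi(\cdot-y)$ on $\wet\cap\overline{B_2(y)}$. It is open and contains $-5e_d$. It is also closed, because $u$ solves the homogeneous problem near $\overline{B_2(y)}$ and so cannot be touched by $\psi(\cdot-y)$. Thus it is all of $\partial B_5$, and $u=0$ on $\partial B_5$. By subharmonicity $u=0$ in $B_5$, which contradicts $0\in F(u)$.
\end{proof}

\section{Bounds for the capacity}\label{s.force}

The inequalities \eqref{e.shadow} are a special case of the next statement.

\begin{proposition}\label{p.force}
Let $u$ be a proper solution of \eqref{e.defect}. Let $Q_\pm\geq0$ be continuous on $\R^{d-1}$ and equal to $1$ outside a compact set. Suppose that $Q_-(x')\leq1+q(x)\leq Q_+(x')$ for $x\in F(u)$. Then
\[\int_{\R^{d-1}}(Q_-^2-1)\,dx'\leq2\gamma_dk\leq\int_{\R^{d-1}}(Q_+^2-1)\,dx'.\]
\end{proposition}

\begin{proof}
By Section \ref{s.asymptotics}, $u$ is globally Lipschitz and $O(\log r)$-flat in $B_r$. Outside a ball it is classical, with $\partial_du>0$ in $\wet$, and \eqref{e.flux} holds. It follows that the monotone envelopes
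\[\underline u(x)=\inf_{t\geq0}u(x+te_d),\qquad\overline u(x)=\sup_{t\geq0}u(x-te_d)\]
agree with $u$ outside a bounded set. Fix $R$ large and write $\zeta=\zeta_R$. In particular both envelopes equal $u$ near the support of $\grad\zeta$.

{\bf Step 1: monotone functions.} Let $v\geq0$ be Lipschitz and nondecreasing in $x_d$, and suppose that it takes all values in $[0,\infty)$ on each vertical line. Define
\[I_\delta(x')=\frac1\delta\int_{\{x_d:\,0<v<\delta\}}\zeta\,(|\grad v|^2-1)\,\partial_dv\,dx_d.\]
On each vertical line, $\delta^{-1}{\bf 1}_{\{0<v<\delta\}}\partial_dv\,dx_d$ is a probability measure. As $\delta\to0$ it concentrates at the highest zero of $v$ on that line. The functions $I_\delta$ are uniformly bounded and vanish for $|x'|\geq2R$.

Suppose $v$ is superharmonic in $\{v>0\}$. On compact subsets of this set, the mollifications of $v$ are superharmonic and monotone, so their fields $X$ have nonpositive divergence by \eqref{e.X}. Their gradients converge boundedly a.e. Hence $\operatorname{div}X[v]\leq0$ in $\{v>0\}$ in the sense of distributions. Test with $\zeta\min\{(v-\delta')_+/\delta,1\}$ and use \eqref{e.X}. Let $\delta'\to0$ and then $\delta\to0$. Fatou's lemma gives
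\begin{equation}\label{e.super}
-\int_{\{v>0\}}X[v]\cdot\grad\zeta\leq\int\limsup_{\delta\to0}I_\delta\,dx'.
\end{equation}
If instead $v$ is subharmonic, the same argument gives
\begin{equation}\label{e.sub}
-\int_{\{v>0\}}X[v]\cdot\grad\zeta\geq\int\liminf_{\delta\to0}I_\delta\,dx'.
\end{equation}

{\bf Step 2: the upper bound.} Take $v=\underline u$. In $\{v>0\}$ it is an infimum of harmonic functions, so it is superharmonic. Where $v<u$, the function $v$ is locally constant in $x_d$. Thus $v=u$ and $\grad v=\grad u$ a.e.\ in $\{\partial_dv>0\}$.

The highest zero $y$ of $v$ above $x'$ is also the highest zero of $u$, so $y\in F(u)$. By Lemma \ref{l.slopes}(ii), for a.e.\ $x'$,
\[\limsup_{\delta\to0}I_\delta(x')\leq\zeta(y)(Q_+(x')^2-1)=Q_+(x')^2-1.\]
The equality holds because $R$ is large, so that $\zeta(y)=1$ whenever $Q_+(x')\neq1$. Now use \eqref{e.super}, let $R\to\infty$, and apply \eqref{e.flux}.

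{\bf Step 3: the lower bound.} The subsolution condition gives information only at points with an exterior ball, so we regularize $\overline u$. For $0<\ep\leq1$, put
\[v(x)=v^\ep(x)=\sup\big\{u(x-z):z_d\geq|z'|^2/(2\ep)\big\}.\]
This function is subharmonic and nondecreasing in $x_d$, and it has the same Lipschitz bound as $u$. By logarithmic flatness, for $|x'|\leq2R$ and $x_d\leq2R$ only those $z$ with $|z'|\leq C_R\sqrt\ep$ contribute, where $C_R$ is independent of $\ep$. For $t\geq0$ we have $\{v>t\}=\{x_d>h_t(x')\}$, where
\[h_t(x')=\inf\big\{y_d+|x'-y'|^2/(2\ep):u(y)>t\big\}.\]
The functions $h_t-|x'|^2/(2\ep)$ are concave, and $h_t\downarrow h_0$ as $t\downarrow0$.

Fix $x'$ with $|x'|\leq2R$ such that $h_0$ is differentiable at $x'$, and $v$ is differentiable at a.e.\ point of the vertical line through $x'$. Almost every such $x'$ qualifies. Put $\xi=\grad h_0(x')$. Consider a point of this line where $v=t>0$ and $v$ is differentiable with $\partial_dv>0$. The identity $v(\cdot,h_t(\cdot))=t$ shows that $h_t$ is differentiable at $x'$ and that
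\[|\grad v|^2=(1+|\grad h_t(x')|^2)(\partial_dv)^2.\]
By the convergence of gradients of concave functions, $\grad h_t(x')\to\xi$ as $t\to0$. Jensen's inequality now gives, with $h_t=h_t(x')$,
\begin{equation}\label{e.jensen}
\begin{split}
\frac1\delta\int_{h_0}^{h_\delta}|\grad v|^2\partial_dv\,dx_d
&\geq\frac{1+|\xi|^2-o(1)}{\delta}\int_{h_0}^{h_\delta}(\partial_dv)^3\,dx_d\\
&\geq(1+|\xi|^2-o(1))\Big(\frac{\delta}{h_\delta-h_0}\Big)^2.
\end{split}
\end{equation}

Let $y\in\wet$ attain the infimum defining $h_0(x')$. Then $y\in F(u)$, $\xi=(x'-y')/\ep$ and $|x'-y'|\leq C_R\sqrt\ep$. Moreover $u$ vanishes below a paraboloid through $y$ with upward normal $\nu=(-\xi,1)/\sqrt{1+|\xi|^2}$. By Lemma \ref{l.slopes}(iii),
\[v(x',h_0+\tau)\geq u(y+\tau e_d)\geq\big(Q_-(y')\nu_d-o(1)\big)\tau\quad\hbox{as }\tau\downarrow0.\]
Take $\tau=h_\delta-h_0$ and insert the result in \eqref{e.jensen}. We find
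\[\liminf_{\delta\to0}I_\delta(x')\geq\zeta(x',h_0(x'))\,(Q_-(y')^2-1).\]
For $R$ large and $\ep$ small, the factor $\zeta$ equals $1$ whenever $Q_-(y')\neq1$. So \eqref{e.sub} and the uniform continuity of $Q_-$ give
\begin{equation}\label{e.lower-eps}
\liminf_{\ep\to0}\Big(-\int_{\{v^\ep>0\}}X[v^\ep]\cdot\grad\zeta\Big)\geq\int(Q_-^2-1)\,dx'.
\end{equation}

As $\ep\to0$, $v^\ep\to\overline u$ locally uniformly. These functions are subharmonic and uniformly Lipschitz, so an integration by parts shows that their gradients converge in $L^2_{\rm loc}$. In $B_{2R}$, the set $\{v^\ep>0\}$ contains $\{\overline u>0\}$ and lies within distance $C_R\sqrt\ep$ of it. Near the support of $\grad\zeta$ we have $\overline u=u$, and $F(u)$ is smooth there. Hence the left side of \eqref{e.lower-eps} equals $-\int_{\{u>0\}}X[u]\cdot\grad\zeta$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{e.k-linear}]
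Since $(1+t)^2-1\geq2t$, the lower bound in \eqref{e.shadow} gives $\gamma_dk\geq|B_1'|\min q$. If $\max q\leq1$, the upper bound gives $\gamma_dk\leq\frac32|B_1'|\max q$. If $\max q\geq1$, then $\sigma=\max q$, and $|k|\leq C\sigma$ was proved in Section \ref{s.asymptotics}. The proof of Theorem \ref{t.expansion} is now complete.
\end{proof}

\section{Optimality}\label{s.optimal}

\subsection{Cylindrical defects}

\begin{proposition}\label{p.cylinder}
Let $\bar q\in C_c^\infty(B_1')$ and $\Lambda^{-1}\leq1+\bar q\leq\Lambda$. Then \eqref{e.general} with $f=0$ and $Q(x)=1+\bar q(x')$ has a proper solution $u$ in $\R^d$ such that $0\in F(u)$ and
\[F(u)\cap\{|x'|\leq1\}\subset B_{\rho_0},\qquad\rho_0=\rho_0(d,\Lambda).\]
\end{proposition}

\begin{proof}
We use standard properties of local minimizers of $\int|\grad u|^2+Q^2{\bf 1}_{\{u>0\}}$ with $\Lambda^{-1}\leq Q\leq\Lambda$; see \cite{AC,V}. They are uniformly Lipschitz and nondegenerate near the free boundary, and for smooth $Q$ they are viscosity solutions. If $Q_j\to Q$ a.e., a locally bounded sequence of minimizers subconverges locally uniformly to a minimizer. Along the subsequence, the free boundaries and the positive sets converge locally in the Hausdorff sense.

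Let $u_R$ be a minimizer in $B_R$ with boundary values $(x_d)_+$. For any competitor,
\[\int_{B_R}|\grad u|^2+{\bf 1}_{\{u>0\}}=\int_{\{u>0\}}|\grad u-e_d|^2+2\int_{B_R}\partial_du,\]
and the last term depends only on the boundary values. The set $\{Q\neq1\}\cap B_R$ has measure $O(R)$. Comparison with $(x_d)_+$ therefore gives $\int_{B_R}|\grad'u_R|^2\leq C(\Lambda)R=o(R^d)$. By Poincar\'e's inequality on horizontal slices, $u_R(R\,\cdot)/R\to(x_d)_+$. After a vertical translation by $o(R)$, we have $0\in F(u_R)$, and $u_R$ is $o(R)$-flat in direction $e_d$ in $B_{R/2}$.

Let $\rho_R$ be the least $\rho\geq1$ with $F(u_R)\cap\{|x'|\leq1\}\cap B_{R/2}\subset\overline{B_\rho}$. Then $\rho_R=o(R)$. The function $U_R=u_R(\rho_R\,\cdot)/\rho_R$ satisfies the hypotheses of Proposition \ref{p.control}(ii) in $B_{R/(2\rho_R)}$, with a bound depending only on $d$ and $\Lambda$. By Proposition \ref{p.flatness}, every subsequential limit $U$ of $U_R$ is $C\log r$-flat in direction $e_d$ in each $B_r$, $r\geq2$.

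Suppose that $\rho_R\to\infty$ along a sequence $R\to\infty$, where $\bar q$ may vary along the sequence. The rescaled coefficients then tend to $1$ a.e. So $U$ is a proper solution of the homogeneous problem with $0\in F(U)$, and hence $U=(x_d)_+$. But by the choice of $\rho_R$, the set $F(U)$ contains $e_d$ or $-e_d$, a contradiction. Thus $\rho_R\leq C(d,\Lambda)$ for large $R$, and a subsequential limit of $u_R$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.shadow}]
Only the equality cases remain. By dilation we may assume $\bar q\in C_c^\infty(B_1')$. The solution in Proposition \ref{p.cylinder} also solves \eqref{e.defect} with $q=\bar q(x')\chi(x_d)$, where $0\leq\chi\leq1$ is a cutoff equal to $1$ on $[-\rho_0,\rho_0]$. Proposition \ref{p.force} applies with $Q_-=Q_+=1+\bar q$, and gives
\begin{equation}\label{e.equality}
2\gamma_dk=\int_{\R^{d-1}}\big((1+\bar q)^2-1\big)\,dx'.\qedhere
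\end{equation}
\end{proof}

\begin{proof}[Proof of \eqref{e.K-small}]
By \eqref{e.shadow}, $\gamma_d|K_d(\sigma)|\leq|B_1'|\,|\sigma+\frac12\sigma^2|$. For the converse, take $\bar q\in C_c^\infty(B_1')$ with values between $0$ and $\sigma$, and with $\bar q=\sigma$ for $|x'|\leq1-\sigma^2$. Let $u$ be given by Proposition \ref{p.cylinder} with $\Lambda=2$. By \eqref{e.equality}, $\gamma_dk=|B_1'|(\sigma+\frac12\sigma^2)+O(|\sigma|^3)$.

The coefficient may be cut off inside $B_{2\rho_0}$ without changing $u$. So Proposition \ref{p.control}(i) and Theorem \ref{t.controlled}(i) apply after a dilation, and they give $|x_d|\leq C|\sigma|$ on $F(u)\cap B_{\rho_0}$. Hence $F(u)\cap\{|x'|\leq1\}\subset B_{1+C\sigma^2}$, and the coefficient may in fact be cut off inside $B_{1+2C\sigma^2}$. Dilating this ball to $B_1$ multiplies $k$ by $1+O(\sigma^2)$.
\end{proof}

\subsection{Dry islands}

\begin{proof}[End of the proof of Theorem \ref{t.optimal}]
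{\bf Step 1: the upper bound in \eqref{e.K-large}.} Let $q\leq\sigma$, and let $u$ be proper. In the notation of Section \ref{s.asymptotics}, either $|k|\leq C$, or \eqref{e.mass} and \eqref{e.k-mass} hold. Consider the second case. The function $|\grad u|^2$ is subharmonic in $\{u>0\}$ and tends to $1$ at infinity. By Lemma \ref{l.slopes}(ii) it follows that $|\grad u|\leq1+\sigma$. Therefore
\[m=\lim_{r\downarrow1}\int_{\partial B_r}\partial_ru\leq|\partial B_1|(1+\sigma).\]
By \eqref{e.mass}, the error $m^2L^{1-d}$ in \eqref{e.k-mass} is at most $C$ for $d\geq3$, and at most $Cm/\log(2+m)$ for $d=2$. This proves the upper bound.

{\bf Step 2: a solution with a small source.} Let $\vartheta$ be a smooth radial probability density supported in $B_{1/4}$. We solve \eqref{e.hodograph} in $\overline{\R^d_+}$ with $f=\ep\vartheta(\cdot-e_d)$.

Let $C^{j,1/2}_\alpha$ be the weighted H\"older space of functions $v$ for which $(1+|y|)^\alpha v(y+\frac12(1+|y|)\,\cdot)$ is bounded in $C^{j,1/2}$ on the relevant part of $B_1$, uniformly in $y$. Put $\mathcal X=C^{2,1/2}_{1/2}(\overline{\R^d_+})$ for $d\geq3$, and add the span of $\log|y+e_2|$ to this space for $d=2$. The map
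\[\mathcal X\ni v\mapsto(\Delta v,\partial_dv|_{y_d=0})\in C^{0,1/2}_{5/2}(\overline{\R^d_+})\times C^{1,1/2}_{3/2}(\R^{d-1})\]
is an isomorphism. It is injective by reflection and Liouville's theorem. It is surjective by Schauder estimates and the potential estimate in the proof of Lemma \ref{l.linear}, where no logarithm occurs for $\alpha=\frac12$. Near $v=0$, the equations \eqref{e.hodograph} define a smooth map between these spaces, and its linearization at $v=0$, $\ep=0$ is this isomorphism. The implicit function theorem gives solutions with $\|v\|_{\mathcal X}\leq C\ep$, depending continuously on $\ep$.

Inverting the hodograph transform, we get a proper classical solution $\tilde U$ of \eqref{e.general} with $Q=1$. It satisfies $|\tilde U-x_d|+|\grad\tilde U-e_d|\leq C\ep$ in $B_2\cap\{\tilde U>0\}$. After a translation and a dilation it is covered by Proposition \ref{p.control}(i) and Theorem \ref{t.controlled}. By the choice of $\mathcal X$, its expansion has no constant term. By \eqref{e.source-force}, its capacity satisfies $\gamma_d\tilde k=\ep(1+O(\ep))$.

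{\bf Step 3: concentrating the source.} Put $U=\tilde U+\ep(\Gamma-\Gamma*\vartheta)(\cdot-e_d)$. This agrees with $\tilde U$ outside $B_{1/4}(e_d)$. For $|z|\leq\frac12$,
\[U(e_d+z)=\ep\Gamma(z)+H(z),\qquad\Delta H=0,\qquad\|H-1-z_d\|_{C^1(B_{1/2})}\leq C\ep.\]
Define $\rho$ by $\ep\Gamma(\rho)=-H(0)$, and put $G=\ep\Gamma'(\rho)=\ep\rho^{1-d}/|\partial B_1|$. As $\ep\to0$,
\begin{equation}\label{e.scales}
\ep\rho^{2-d}\ell(1/\rho)\asymp1,\qquad G\to\infty,\qquad1/\rho\asymp G\,\ell(G).
\end{equation}

We have $U(e_d+z)=\ep(\Gamma(z)-\Gamma(\rho))+O(|z|)$. So, for a suitable $C_3$, this function is negative for $|z|\leq\rho(1-C_3/G)$ and positive for $|z|=\rho(1+C_3/G)$. By the minimum principle it is positive from there up to $|z|=\frac12$. In the thin shell between these radii, $\grad U=Gz/|z|+O(1)$. Hence $U$ vanishes in the shell on a smooth closed hypersurface, on which $|\grad U|=G+O(1)$.

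Let $\rho'=\rho(1+2C_3/G)$ and $u(x)=U(e_d+\rho'x)_+/\rho'$. The hypersurface is now contained in $B_1$. Extend $|\grad u|-1$ from it to a defect $q\geq0$ with $\max q=G+O(1)$. Then $u$ is a proper solution of \eqref{e.defect}. Since $G$ is continuous in $\ep$, for every large $\sigma$ we can choose $\ep$ so that $\max q\leq\sigma$ and $G=\sigma-O(1)$.

{\bf Step 4: the terms of the expansion.} The capacity of $u$ is $k=(\rho')^{1-d}\tilde k$. Thus
\[\gamma_dk=|\partial B_1|G+O(1+\ep G).\]
By \eqref{e.scales}, $\ep G\leq C$ for $d\geq3$, and $\ep\asymp1/\log\sigma$ for $d=2$. This proves the lower bound in \eqref{e.K-large}.

For $d\geq3$ we have $s=1/\rho'$. For $d=2$ we have $s=(1+\tilde k\log\rho')/\rho'$, and $\tilde k\log\rho'\to-2$. In both cases $|s|\asymp1/\rho\asymp\sigma\ell(\sigma)$.

Finally, take $x=z/\rho'$, where $|z|$ is a small dimensional constant. Since $\tilde k\Phi=2\ep(1+O(\ep))\Gamma$,
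\begin{align*}
u(x)-(x_d+s+k\Phi(x))&=\frac{U(e_d+z)-1-z_d-\tilde k\Phi(z)}{\rho'}\\
&=\frac{\ep}{\rho'}\big((1+O(\ep))|\Gamma(z)|+O(1)\big)\geq\frac{\ep}{\rho'}.
\end{align*}
By \eqref{e.scales}, $|x|\asymp\sigma\ell(\sigma)$ and $\sigma^2\ell(|x|)|x|^{1-d}\asymp\ep^2\rho^{1-d}\ell(1/\rho)\asymp\ep/\rho$. This proves the last assertion of Theorem \ref{t.optimal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. \textbf{42} (1989), 55--78.

\bibitem{CS} L. A. Caffarelli and S. Salsa, \emph{A geometric approach to free boundary problems}, Graduate Studies in Mathematics 68, American Mathematical Society, 2005.

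\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{EFY} M. Engelstein, X. Fern\'andez-Real and H. Yu, \emph{Graphical solutions to one-phase free boundary problems}, arXiv:2212.08847.

\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{Solutions of the Bernoulli one-phase problem with a defect}, arXiv:2609.17066.

\bibitem{FKdilute} W. M. Feldman and I. C. Kim, \emph{The pinning effect of dilute defects}, arXiv:2512.11152.

\bibitem{FFS1} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric}, arXiv:2605.07913.

\bibitem{FFS2} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Improvement of flatness in annuli}, arXiv:2605.11110.

\bibitem{HHP} L. Hauswirth, F. H\'elein and F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. \textbf{250} (2011), 319--334.

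\bibitem{JdG} J. F. Joanny and P. G. de Gennes, \emph{A model for contact angle hysteresis}, J. Chem. Phys. \textbf{81} (1984), 552--562.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{T} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. \textbf{24} (2014), 690--720.

\bibitem{V} B. Velichkov, \emph{Regularity of the one-phase free boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\end{thebibliography}

\end{document}
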